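\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Shift}{\mathrm{Shift}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[1]{\langle #1\rangle}

\title{On the Quantum Hardness of Finding a Noisy Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noisy hidden shift problem, we can query a random string of length $2^n$ and a shifted copy in which each bit has been flipped with probability $p$. The task is to find the shift. Without noise, a quantum computer finds a cyclic shift in time $2^{O(\sqrt n)}$. At constant noise the best known time is $2^{O(n/\log n)}$, although $O(n)$ queries suffice. We show that the larger exponent is optimal up to a constant factor if lattice problems are exponentially hard.

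We treat two kinds of shifts. For cyclic shifts, time $2^{o(n/\log n)}$ at any constant or inverse polynomial noise rate implies quantum time $2^{o(d)}$ for approximating the length of the shortest vector of every $d$-dimensional lattice within a polynomial factor. At superpolynomially small noise rates, time $2^{o(n/\log n)}$ is achievable. For XOR shifts, we prove that the problem is polynomially equivalent to learning parity with noise at exactly the same rate $p$. Both reductions apply to arbitrary quantum algorithms. They rest on a simulator that turns the nearly orthogonal shifts of two vectors into a pair of random oracles with independent noise.
\end{abstract}

\noindent\textbf{Keywords:} Hidden Shift, Quantum Algorithms, Learning with Errors, Learning Parity with Noise

\section{Introduction}\label{sec:intro}

Aligning a signal with a corrupted copy of itself is a basic step in GPS synchronization, motion estimation and pattern matching. Andoni, Hassanieh, Indyk and Katabi~\cite{AHIK13} studied it in the following model. Let $G$ be a finite abelian group and $n=\lceil\log|G|\rceil$, with logarithms to base $2$. Draw $f:G\to\{-1,1\}$ uniformly at random, and set
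\begin{equation}\label{eq:model}
g(x)=f(x+s)\,\eta(x).
\end{equation}
The $\eta(x)$ are independent signs, equal to $-1$ with probability $p\in(0,1/2)$. Both strings are drawn once, so repeating a query does not remove the noise. The problem $\Shift(G,p)$ is to find $s$ from queries to $f$ and $g$. The main case is $G=\Z_{2^n}$.

Classical algorithms need $\Omega(2^{n/2})$ queries for this task, and quantum algorithms are much faster. Building on Kuperberg's sieve~\cite{Kup05}, Montanaro~\cite{Mon17} obtained time $2^{O(\sqrt n)}$ for $p\le 2^{-c\sqrt n}$, with a suitable constant $c$. He asked whether a quantum speedup survives at constant noise. Shang~\cite{Sha26} recently showed that it does, with an algorithm that takes time $2^{O(n/\log n)}$ whenever $p$ is bounded away from $1/2$. This leaves the complexity of the problem open. Can the exponent be brought down to $\sqrt n$, or does noise make the problem harder?

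A query lower bound cannot answer this, because $O(n)$ queries determine $s$~\cite{Sha26}. We need a reduction from a problem that is believed to be hard, and such a reduction faces two obstacles. First, the algorithm may query $f$ and $g$ adaptively and in superposition, and may later undo its queries. So it is not enough to imitate the samples used by the known algorithms. Second, the algorithm is only promised to work under \emph{independent} noise. Rounding a lattice problem gives two functions that are approximate shifts of each other, but their mismatches form a structured set.

\subsection{Our results}

We give reductions that overcome both obstacles with polynomial overhead. Table~\ref{table:results} compares the resulting bounds with the running times of algorithms.

In Section~\ref{sec:lattice}, we study cyclic shifts. For every constant or inverse polynomial $p$, an algorithm for $\Shift(\Z_{2^n},p)$ solves learning with errors in dimension $\Omega(n/\log n)$ (Theorem~\ref{thm:lwe}). Hence Shang's exponent cannot be improved to $o(n/\log n)$ unless worst-case lattice problems with polynomial approximation factors have subexponential quantum algorithms (Corollary~\ref{cor:lattice}). The range of noise rates is sharp, since time $2^{o(n/\log n)}$ is possible when $p=n^{-\omega(1)}$ (Proposition~\ref{prop:low}).

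In Section~\ref{sec:lpn}, we study XOR shifts, a noisy form of Simon's problem. For every $p$, we show that $\Shift(\F_2^n,p)$ is polynomially equivalent to learning parity with noise in the same dimension and at the same rate (Theorem~\ref{thm:lpn}). The number of queries on one side and the number of samples on the other are polynomially related as well.

Both results follow from one simulator, which we describe in Section~\ref{sec:sim} and analyze in Section~\ref{sec:analysis}. To our knowledge, they are the first hardness results for~\eqref{eq:model} that match the known running times and place no restriction on how the oracle is used.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{l|l|l|l}
\hline
Group & Noise rate & Quantum time & Hardness (this paper)\\ \hline
$\Z_{2^n}$ & $p\le2^{-c\sqrt n}$ & $2^{O(\sqrt n)}$ \cite{Mon17} & --\\ \hline
$\Z_{2^n}$ & $p=n^{-\omega(1)}$ & $2^{o(n/\log n)}$ (Prop.~\ref{prop:low}) & --\\ \hline
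$\Z_{2^n}$ & $n^{-O(1)}\le p\le\frac12-\Omega(1)$ & $2^{O(n/\log n)}$ \cite{Sha26} & no $2^{o(n/\log n)}$ algorithm\\ \hline
$\F_2^n$ & any $p$ & polynomial in that of LPN & as hard as LPN at rate $p$\\ \hline
\end{tabular}
\end{center}
\caption{The complexity of finding a noisy shift. The hardness in the third row assumes that GapSVP with polynomial factors has no $2^{o(d)}$-time quantum algorithm. The last row is unconditional.}
\label{table:results}
\end{table}

\section{Background and related work}\label{sec:related}

In \emph{learning with errors} (LWE), we must find $\mathbf w\in\Z_q^d$ from samples $(\mathbf a,\iprod{\mathbf a,\mathbf w}+e \bmod q)$. The vectors $\mathbf a$ are independent and uniform, and the errors $e$ are small integers. At Gaussian rate $\alpha$, each error is an independent $\mathcal N(0,\alpha^2q^2/2\pi)$ variable rounded to the nearest integer. GapSVP is the problem of approximating the length of the shortest nonzero vector of a lattice. Regev connected the two.

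\begin{theorem}[\cite{Reg09}]\label{thm:regev}
Let $\alpha\in(0,1)$ and $q=\poly(d)$ satisfy $\alpha q>2\sqrt d$. Suppose an oracle solves LWE at Gaussian rate $\alpha$ from $\poly(d)$ samples, for every secret, with probability $1-2^{-\Omega(d)}$. Then a polynomial-time quantum algorithm with this oracle solves GapSVP within a factor $\widetilde O(d/\alpha)$ on every $d$-dimensional lattice.
\end{theorem}

For each fixed polynomial factor, the fastest algorithms for GapSVP that we know of take time $2^{\Theta(d)}$; see~\cite{Hha26}. The recent subexponential algorithms for LWE~\cite{LV26,GHH26} concern narrow error distributions and, as far as we know, do not change this.

In \emph{learning parity with noise} (LPN) at rate $p$, we must find $s\in\F_2^n$ from independent classical samples $(k,k\cdot s+e)$. Here $k$ is uniform, and $e$ is an independent bit equal to $1$ with probability $p$. For constant $p$, the best known time is $2^{O(n/\log n)}$~\cite{BKW03}. With polynomially many samples it is $2^{O(n/\log\log n)}$~\cite{Lyu05}. We will pass from samples to oracles using two results of Zhandry.

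\begin{lemma}[\cite{Zha12a,Zha12b}]\label{lem:range}
Let $D$ be a distribution on a finite set, and let a quantum algorithm make $\ell$ queries to a table with $K$ independent entries drawn from $D$. Suppose we instead draw $m$ samples from $D$ and let entry $j$ be sample number $\iota(j)$, where $\iota:[K]\to[m]$ is uniformly random. Then the probability of any output changes by $O(\ell^3/m)$. Replacing $\iota$ by a $2\ell$-wise independent uniform function causes no further change.
\end{lemma}

\paragraph{Hardness for sampling algorithms.}
The closest earlier results concern algorithms that use the oracle in one prescribed way. Regev~\cite{Reg04} reduced the unique shortest vector problem to recovering a shift from dihedral coset states, some of which may be faulty. Brakerski, Kirshanova, Stehl\'e and Wen~\cite{BKSW18} related LWE to an extension of that problem. May, Schlieper and Schwinger~\cite{MSS21} proved that decoding the noisy measurement outcomes of Simon's algorithm is equivalent to LPN. These reductions supply states or samples, and an algorithm with an oracle might do more than consume them; see the discussion in~\cite{Fer26}. From the work on lattices we borrow Regev's use of cubes~\cite{Reg04}, the short-secret form of LWE~\cite{ACPS09}, and the exchange of dimension for modulus~\cite{BLPRS13}.

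\paragraph{Orthogonality and simulation.}
In their analysis of circulant binary embeddings, Yu et al.~\cite{YBKGC15} move the shifts of two vectors slightly so that different pairs become exactly orthogonal, which makes the bits attached to them independent. Definition~\ref{def:system} adapts their notion of $(\gamma,k)$-orthogonality, and Lemma~\ref{lem:polar} is a version of their orthogonalization step that also restores the angle within each pair. Our simulator is a variant of Zhandry's compressed oracle~\cite{Zha19} in which the recorded positions are non-orthogonal quantum states. A bosonic compressed oracle for a different distribution appears in~\cite{BHNZ25}. Our analysis uses the hybrid argument of~\cite{BBBV97}, and it measures and punctures queries in the manner of~\cite{DFMS19,AHU19}.

\section{Simulating a Noisy Shift}\label{sec:sim}

We first fix the model, and then define the simulator and bound its running time.

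\subsection{The Framework}

Throughout, $G$ is $\Z_N$ or $\F_2^n$, and $\rho=1-2p\in(0,1)$. A \emph{position} is a pair $z=(c,x)\in\{0,1\}\times G$. Its value is $f(x)$ if $c=0$ and $g(x)$ if $c=1$. The \emph{site} of $(0,x)$ is $x$, and the site of $(1,x)$ is $x+s$. Each position $z$ shares its site with one other position, its \emph{partner} $\bar z$. The pairs of values at different sites are independent, and any two partners reveal $s$.

We use queries in phase form, which is equivalent to the usual form by a Hadamard gate. The query register holds a position and a control bit. Let $P_z$ be the projector onto ``the position is $z$ and the control bit is $1$''. A query multiplies the range of each $P_z$ by the value at $z$, and does nothing when the control bit is $0$.

A \emph{$(Q,T,\delta)$-algorithm} for $\Shift(G,p)$ is a quantum circuit of size $T\ge n$ with $Q\ge1$ queries that outputs $s$ with probability at least $\delta$, for every $s$.\footnote{Success for a uniform $s$ is enough, since we can shift $g$ by a random amount. We allow arbitrary one- and two-qubit gates. In asymptotic statements the circuits are uniform and their parameters are efficiently computable.} The probability is over $f$, $\eta$ and the measurements, which we defer to the end of the circuit.

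The input of the simulator is a family of vectors whose inner products equal the correlations between the values in~\eqref{eq:model}.

\begin{definition}[shift system]\label{def:system}
Unit vectors $u_z\in\R^K$, one for each position, form an \emph{exact $\rho$-system with shift $s$} if
\begin{enumerate}
\item vectors at different sites are orthogonal, and
\item $\iprod{u_z,u_{\bar z}}=\rho$ for every $z$.
\end{enumerate}
They form a \emph{$(\rho,\gamma)$-system with shift $s$} if some exact $\rho$-system $(u'_z)$ in $\R^K$ with shift $s$ satisfies $\norm{u_z-u_z'}\le\gamma$ for all $z$.
\end{definition}

Let $H=\C^K$, with first basis vector $e_0$. We access the vectors through a \emph{preparation circuit}. Controlled on a position $z$, it applies a unitary $U_z$ on $H$ with $U_ze_0=u_z$.

There is a simple way to turn an exact system into random strings: take the signs of the inner products of the $u_z$ with one Gaussian vector. This gives independent noise at rate $\arccos(\rho)/\pi$~\cite{Cha02}. However, our dimension $K$ will be exponential, and we want the rate $(1-\rho)/2$. We therefore let the simulator store the vectors themselves.

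\paragraph{The memory.}
The memory of the simulator is the symmetric Fock space $\cF(H)=\bigoplus_{\ell\ge0}\mathrm{Sym}^\ell(H)$. Vectors in the $\ell$th summand have $\ell$ \emph{particles}, and the unit vector $\Omega$ spans the summand with $\ell=0$. We need two standard facts. A unitary $U$ on $H$ induces the unitary $\Gamma(U)=\bigoplus_\ell U^{\otimes\ell}$. Also, an orthogonal decomposition $H=\bigoplus_iH_i$ induces an identification
\begin{equation}\label{eq:split}
\cF(H)=\bigotimes_i\cF(H_i),\qquad \Omega=\bigotimes_i\Omega,
\end{equation}
which is compatible with refining the decomposition. To see this, fix an orthonormal basis of each $H_i$. A basis vector of $\cF(H)$ lists how many particles occupy each of these basis vectors, and~\eqref{eq:split} splits the list.

For a unit vector $u$, the space $\cF(\C u)$ has the orthonormal basis $\Omega,u,u^{\otimes2},\dots$. Let $W(u)$ exchange $\Omega$ and $u$ and fix the other basis vectors. We extend it to $\cF(H)=\cF(\C u)\otimes\cF(u^\perp)$ by the identity on the second factor. It is unitary, it adds at most one particle, and
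\begin{equation}\label{eq:cov}
W(Uu)=\Gamma(U)\,W(u)\,\Gamma(U)^*.
\end{equation}
The memory starts in $\Omega$. A \emph{simulated query} is the unitary
\begin{equation}\label{eq:query}
\widehat W=\sum_zP_z\otimes W(u_z)+\Big(I-\sum_zP_z\Big)\otimes I.
\end{equation}

\paragraph{The reduction.}
Given a $(Q,T,\delta)$-algorithm $\cA$, the algorithm $\cB$ runs $\cA$ with simulated queries. It does so in one of the following $1+\binom Q2$ experiments, chosen uniformly.
\begin{itemize}
\item \emph{Experiment $0$.} Run $\cA$ to the end and return its output.
\item \emph{Experiment $(i,j)$, for $1\le i<j\le Q$.} Just before query $i$, measure the projectors $P_w$ to obtain a position $w$. Just before each of the queries $i+1,\dots,j-1$, measure $\{P_w,I-P_w\}$, and fail on the outcome $P_w$. Just before query $j$, measure the projectors again to obtain a position $z$. If $\{w,z\}=\{(0,x),(1,x')\}$ for some $x,x'$, return $x-x'$. In all other cases, fail.
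\end{itemize}

\subsection{Computational Complexity}

The space $\cF(H)$ is infinite dimensional, but $\cB$ only uses states with at most $Q$ particles.

\begin{proposition}\label{prop:time}
The algorithm $\cB$ can be implemented with $O(Q^2)$ controlled calls to the preparation circuit and its inverse, and $T+\poly(Q,n,\log K)$ further gates.
\end{proposition}

\begin{proof}
We use $Q$ slots, each made of a flag qubit and a copy of $H$. An empty slot is $\ket0\otimes e_0$, and a slot holding $v$ is $\ket1\otimes v$. We encode $\phi\in\mathrm{Sym}^\ell(H)$ by the uniform superposition, over all sets of $\ell$ slots, of the state that has $\phi$ in those slots and the other slots empty. This encoding is isometric. In it, $\Gamma(U)$ applies $U$ to every slot with flag $1$. By~\eqref{eq:cov}, a simulated query therefore consists of $2Q$ controlled calls and one controlled $W(e_0)$.

It remains to implement $W(e_0)$ on states with fewer than $Q$ particles. In the computational basis, call a slot \emph{free} if its copy of $H$ holds $e_0$. There are $r\ge1$ free slots. Controlled on which slots are free, we exchange the following two states of their flags and fix the orthogonal complement:
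\[
\ket{0^r}\qquad\text{and}\qquad r^{-1/2}\big(\ket{10\cdots0}+\dots+\ket{0\cdots01}\big).
\]
This is the reflection that negates the difference of the two states. The normalized difference can be prepared by controlled rotations, so the operation takes $\poly(Q,\log K)$ gates. The set of free slots does not change and can be uncomputed.

To check the action, take a basis vector of $\cF(H)$ with $\nu$ particles in $e_0$. Its encoding is the uniform superposition of all arrangements of its particles in the slots. For each arrangement of the other particles, the flags of the free slots are in the uniform superposition of the strings of weight $\nu$. Thus our operation exchanges $\nu=0$ with $\nu=1$ and fixes $\nu\ge2$, as $W(e_0)$ does.
\end{proof}

\section{The Simulator -- Analysis of Correctness}\label{sec:analysis}

The simulated oracle differs from the true one. True queries commute, whereas $W(u_z)$ and $W(u_{\bar z})$ do not. We show that an algorithm can notice the difference only by querying two partners, and that $\cB$ then learns $s$.

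\begin{theorem}\label{thm:sim}
Let $\cA$ be a $(Q,T,\delta)$-algorithm for $\Shift(G,p)$, and let $\gamma=\delta/(8Q^6)$. Given a preparation circuit for a $(\rho,\gamma)$-system with shift $s$, the algorithm $\cB$ outputs $s$ with probability at least $\delta/(4Q^4)$.
\end{theorem}

We prove the theorem first for exact systems, and then account for the perturbation.

\subsection{Exact systems}

For a site $y$, let $H_y$ be the span of its two vectors. These planes are mutually orthogonal. By~\eqref{eq:split}, the memory is the tensor product of the spaces $\cF(H_y)$ and of one more factor that is never touched. If $z$ has site $y$, then $W(u_z)$ acts on $\cF(H_y)$ alone. Let $\Pi_z$ be the projector onto $\mathrm{span}\{\Omega,u_z\}$ in that factor, tensored with the identity elsewhere. It commutes with $W(u_w)$ for every $w\ne\bar z$.

The true oracle can be written on the same memory.

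\begin{lemma}\label{lem:ideal}
There are unitaries $V_z$ on $\cF(H)$ with $V_z\Pi_z=W(u_z)\Pi_z$ that have the following property. Define $\widehat V$ by~\eqref{eq:query} with $V_z$ in place of $W(u_z)$. Then $\cA$, run with $\widehat V$ on the memory $\Omega$, has the same output distribution as on a random instance~\eqref{eq:model} with shift $s$.
\end{lemma}

The proof is in Appendix~\ref{app:ideal}. The $V_z$ depend on $s$, and we use them only in the analysis.

Let $\psi_j$ be the joint state of $\cA$ and the memory just before query $j$ in Experiment $0$. Let $\pi_0$ be the probability that this experiment returns $s$. Let $\pi_{ij}$ be the probability that Experiment $(i,j)$ does not fail and observes two partners, in which case it returns $s$. The next lemma bounds the part of $\psi_j$ on which the two oracles can differ.

\begin{lemma}\label{lem:extract}
For every $j$, we have $\displaystyle\sum_z\norm{P_z(I-\Pi_z)\psi_j}^2\le(j-1)\sum_{i<j}\pi_{ij}$.
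\end{lemma}

\begin{proof}
Write $\psi_{l+1}=M_l\psi_l$, where $M_l$ is $\widehat W$ followed by the gates of $\cA$ that precede the next query. Fix $z$, and put $R_l=M_l(I-P_{\bar z})$. Since $\psi_{l+1}=R_l\psi_l+M_lP_{\bar z}\psi_l$, induction gives
\begin{equation}\label{eq:last}
\psi_j=R_{j-1}\cdots R_1\psi_1+\sum_{i<j}\phi_{z,i},
\qquad
\phi_{z,i}=R_{j-1}\cdots R_{i+1}M_iP_{\bar z}\psi_i.
\end{equation}
This groups the computation by the last query to $\bar z$.

The operator $R_l$ never applies $W(u_{\bar z})$, so it commutes with $\Pi_z$. The memory in $\psi_1$ is $\Omega$, so $\Pi_z\psi_1=\psi_1$. Hence $I-\Pi_z$ annihilates the first term of~\eqref{eq:last}. The projectors $P_z$ and $\Pi_z$ act on different registers, and Cauchy--Schwarz gives
\[
\norm{P_z(I-\Pi_z)\psi_j}^2\le(j-1)\sum_{i<j}\norm{P_z\phi_{z,i}}^2.
\]
Now $\norm{P_z\phi_{z,i}}^2$ is exactly the probability that Experiment $(i,j)$ observes $\bar z$, passes all the intermediate measurements, and then observes $z$. Its sum over $z$ is $\pi_{ij}$.
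\end{proof}

We can now compare the two oracles. The $P_z$ are mutually orthogonal, and $V_z-W(u_z)$ vanishes on the range of $\Pi_z$. So Lemma~\ref{lem:extract} gives
\[
\norm{(\widehat V-\widehat W)\psi_j}^2\le4\sum_z\norm{P_z(I-\Pi_z)\psi_j}^2\le4(j-1)\sum_{i<j}\pi_{ij}.
\]
Replace $\widehat W$ by $\widehat V$ one query at a time, starting from the last. The replacement at query $j$ moves the final state by $\norm{(\widehat V-\widehat W)\psi_j}$. After all the replacements, the part of the final state with output $s$ has norm at least $\sqrt\delta$, by Lemma~\ref{lem:ideal}. Therefore
\[
\sqrt\delta\le\sqrt{\pi_0}+\sum_{j=1}^Q2\sqrt{j-1}\Big(\sum_{i<j}\pi_{ij}\Big)^{1/2}
\le\big(1+2Q(Q-1)\big)^{1/2}\Big(\pi_0+\sum_{i<j\le Q}\pi_{ij}\Big)^{1/2}.
\]
The success probabilities of the experiments thus add up to at least $\delta/(2Q^2)$. There are at most $Q^2$ experiments. So on an exact system, $\cB$ outputs $s$ with probability at least $\delta/(2Q^4)$.

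\subsection{Approximate systems}

A simulated query depends smoothly on the vectors, with a constant that does not involve $K$ or $|G|$.

\begin{lemma}\label{lem:lip}
Let $u,u'\in\R^K$ be unit vectors, with $K\ge2$. On the states with fewer than $Q$ particles, the operator $W(u)-W(u')$ has norm at most $2Q\norm{u-u'}$.
\end{lemma}

The proof is in Appendix~\ref{app:lip}. To finish, defer the measurements of $\cB$. It then consists of at most $Q$ simulated queries, separated by unitaries that do not act on the memory. Before each query the memory has fewer than $Q$ particles. Replacing a $(\rho,\gamma)$-system by the nearby exact one therefore moves the final state by at most $2Q^2\gamma$. The trace distance of two pure states is at most their Euclidean distance. So the success probability is at least $\delta/(2Q^4)-2Q^2\gamma=\delta/(4Q^4)$, which proves Theorem~\ref{thm:sim}. \qed

\section{Cyclic Shifts and Lattice Problems}\label{sec:lattice}

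Our first application holds for cyclic groups of every order.

\begin{theorem}\label{thm:lwe}
Let $n=\lceil\log N\rceil$, let $q\ge800n^3/p$ be prime, and let $d\ge1$ satisfy $q^d\le N$. Suppose $\Shift(\Z_N,p)$ has a $(Q,T,\delta)$-algorithm. Then a quantum algorithm running in time $\poly(T/\delta)$ recovers any secret in $\Z_q^d$ from $2d+5n$ LWE samples whose errors have absolute value at most $4d$. It succeeds with probability at least $1-3\cdot2^{-d}$.
\end{theorem}

Together with Regev's theorem, this gives hardness from worst-case lattice problems.

\begin{corollary}\label{cor:lattice}
Fix $C\ge0$, and let $p=p(n)<1/2$ satisfy $p=\Omega(n^{-C})$. Suppose $\Shift(\Z_{2^n},p)$ has algorithms with $T/\delta=2^{o(n/\log n)}$. Then GapSVP in dimension $d$ can be solved within a factor $\widetilde O(d^{3.5+C})$ in quantum time $2^{o(d)}$, times a polynomial in the input length.
\end{corollary}

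\begin{proof}
Given a large $d$, take $n=\lceil(C+4)d\log d\rceil$, and let $q$ be the least prime above $800n^3/p$. Then $q=\widetilde O(d^{3+C})$, so $q\le d^{C+4}$ and $q^d\le2^n$. Put $\alpha=3\sqrt d/q<1$. An error at Gaussian rate $\alpha$ has absolute value at most $\alpha q\sqrt d+1/2\le4d$, except with probability $2e^{-\pi d}$. So Theorem~\ref{thm:lwe} provides the oracle that Theorem~\ref{thm:regev} requires. It runs in time $2^{o(d)}$, because $n/\log n=O(d)$. The approximation factor is $\widetilde O(q\sqrt d)$.
\end{proof}

\paragraph{Remark.}
The corollary also holds for pattern matching without wraparound, where we look for a noisy copy of a substring of length $2^{n-1}$ in a random text of length $2^n$. Use $f$ as the text and the first half of $g$ as the pattern. This is a correctly distributed instance whenever $0\le s\le2^{n-1}$, which holds for at least half of the shifts.

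\medskip
The proof of Theorem~\ref{thm:lwe} has two steps. We first pack the $d$ unknowns into one element of $\Z_N$, and then build a shift system from translates of a cube.

\subsection{Packing the secret}

For a vector over $\Z_N$, let $\norm{\cdot}_N$ be the largest distance from one of its entries to the nearest multiple of $N$.

\begin{lemma}\label{lem:pack}
In the setting of Theorem~\ref{thm:lwe}, a classical randomized algorithm turns the samples into $\mathbf k,\mathbf h\in\Z_N^{5n}$ in time $\poly(n)$. With probability at least $1-q^{-d}-2^{-n}$, there is $t\in\Z_N$ such that
\begin{enumerate}
\item[(a)] $\norm{\mathbf h-t\mathbf k}_N\le pN/(40n)$,
\item[(b)] $\norm{x\mathbf k}_N\ge N/4$ for every nonzero $x\in\Z_N$, and
\item[(c)] the secret can be computed from $t$ and the samples in time $\poly(n)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:pack}. The error $\mathbf h-t\mathbf k$ may depend on $\mathbf k$. This does no harm, since the next step uses only its size.

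\subsection{A shift system from cubes}

Assume that (a)--(c) hold, and put $L=\lfloor N/8\rfloor\ge N/16$. For $\mathbf x\in\Z_N^{5n}$, let $\Phi(\mathbf x)$ be the normalized indicator vector of the cube $\mathbf x+\{0,\dots,L-1\}^{5n}$. For an angle $\varphi$, define
\[
u_{(0,x)}=\Phi(x\mathbf k)\otimes\ket0,\qquad
u_{(1,x)}=\Phi(x\mathbf k+\mathbf h)\otimes\big(\cos\varphi\ket0+\sin\varphi\ket1\big).
\]
These vectors have a preparation circuit of size $\poly(n)$. It prepares $\Phi(0)$, adds $x\mathbf k+c\mathbf h$ in place, and rotates the last qubit if $c=1$.

We check Definition~\ref{def:system} with shift $t$. Write $\boldsymbol\varepsilon=\mathbf h-t\mathbf k$, with integer entries of least absolute value. The cubes at two different sites are offset by $x\mathbf k$ or $x\mathbf k\pm\boldsymbol\varepsilon$, for some $x\ne0$. By (a) and (b), this offset has size more than $N/8\ge L$. So the cubes are disjoint and the vectors are orthogonal.

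The two cubes at one site are offset by $\boldsymbol\varepsilon$. The inner product of two partners is thus $\beta\cos\varphi$, where
\[
\beta=\prod_{i=1}^{5n}\Big(1-\frac{|\varepsilon_i|}{L}\Big)\ge1-5n\cdot\frac{pN}{40n}\cdot\frac{16}{N}=\rho.
\]
The number $\beta$ is the same at every site. Hence the angle $\varphi^*=\arccos(\rho/\beta)\in[0,\pi/2]$ gives an exact $\rho$-system with shift $t$.

We do not know $\varphi^*$, so we try every multiple of $\gamma=\delta/(8Q^6)$ in $[0,\pi/2]$. One of them is within $\gamma$ of $\varphi^*$ and gives a $(\rho,\gamma)$-system. For each angle, we run $\cB$ independently $\lceil4nQ^4/\delta\rceil$ times. By Theorem~\ref{thm:sim}, some run outputs $t$, except with probability $e^{-n}$.

We can recognize $t$, because by (a) and (b) it is the only $t'$ with $\norm{\mathbf h-t'\mathbf k}_N<N/8$. Then (c) gives the secret. By Proposition~\ref{prop:time}, the total time is $\poly(T/\delta)$. The failure probability is at most $q^{-d}+2^{-n}+e^{-n}\le3\cdot2^{-d}$. This proves Theorem~\ref{thm:lwe}. \qed

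\section{XOR Shifts and Noisy Parities}\label{sec:lpn}

For $G=\F_2^n$, we obtain reductions in both directions that preserve the dimension and the noise rate.

\begin{theorem}\label{thm:lpn}
Let $0<p<1/2$, and consider LPN in dimension $n$ at rate $p$.
\begin{enumerate}
\item[(i)] A $(Q,T,\delta)$-algorithm for $\Shift(\F_2^n,p)$ gives a quantum algorithm for LPN with $O(Q^{10}/\delta)$ samples and time $T+\poly(nQ/\delta)$. It finds any secret with probability at least $\delta/(16Q^4)$.
\item[(ii)] Suppose a quantum algorithm for LPN uses $1\le m\le2^n$ samples and time $T$, and finds any secret with probability at least $\delta$. Then $\Shift(\F_2^n,p)$ has an $(m,\,T+O(mn),\,\delta/(2m))$-algorithm.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
The restriction $m\le2^n$ is harmless, since guessing $s$ succeeds with probability $2^{-n}$. So the best ratios of time to success probability for the two problems are polynomially related. For constant $p$, we can repeat the algorithm in (i) and test each answer on $O(n)$ fresh samples. Thus time $2^{o(n/\log n)}$ for XOR shifts would improve on~\cite{BKW03}. Time $2^{o(n/\log\log n)}$ with $\poly(n)$ queries would improve on~\cite{Lyu05}.

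\subsection{From samples to queries}

Here the vectors will be only nearly orthogonal. The following lemma, proved in Appendix~\ref{app:polar}, shows that it is enough to control their Gram matrix.

\begin{lemma}\label{lem:polar}
Let $K\ge2|G|$, and let $\Sigma$ be the Gram matrix of unit vectors $u_z\in\R^K$. Let $\Sigma_0$ be the Gram matrix of an exact $\rho$-system with shift $s$. If $\norm{\Sigma-\Sigma_0}\le\gamma^2$ in operator norm, then the $u_z$ form a $(\rho,\gamma)$-system with shift $s$.
\end{lemma}

Put $\gamma=\delta/(8Q^6)$, and let $K$ be the least power of two above $2\cdot4^{n+1}/\gamma^4$. Suppose first that we can query a table of $K$ independent LPN samples $(k_j,b_j)$. Define
\[
u_{(c,x)}=\frac1{\sqrt K}\sum_{j}(-1)^{k_j\cdot x+cb_j}\,e_j.
\]
The preparation circuit applies Hadamard gates and then uses two table queries to insert the sign.

For a single sample $(k,b)$, the expectation of $(-1)^{k\cdot(x+x')}$ is $\mathbf 1[x=x']$. The expectation of $(-1)^{k\cdot(x+x')+b}$ is $\rho\,\mathbf 1[x=x'+s]$. So $\mathbb E\,\Sigma=\Sigma_0$. Each of the $4^{n+1}$ entries of $\Sigma$ has variance at most $1/K$. By Markov's inequality, the Frobenius norm of $\Sigma-\Sigma_0$ is at most $\gamma^2$ with probability at least $1/2$. By Lemma~\ref{lem:polar} and Theorem~\ref{thm:sim}, the algorithm $\cB$ outputs $s$ with probability at least $\delta/(8Q^4)$, on average over the table.

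The table is exponentially long, but $\cB$ makes only $\ell=O(Q^2)$ queries to it. By Lemma~\ref{lem:range}, we can replace it by $m=O(Q^{10}/\delta)$ samples and lose at most $\delta/(16Q^4)$ in probability. We take $m$ to be a power of two. For $\iota$ we use $\log m$ output bits of a random polynomial of degree less than $2\ell$ over a field with $\max(K,m)$ elements. Since $\log K=O(n+\log(Q/\delta))$, a table query now costs $\poly(nQ/\delta)$ gates. Proposition~\ref{prop:time} completes the proof of (i).

\subsection{From queries to samples}

The converse uses Fourier sampling. For $|\zeta|\le1$, let $\sigma(\zeta)$ be the qubit state $\frac12\big(I+\zeta\ket1\bra0+\bar\zeta\ket0\bra1\big)$. Let $\chi_k(x)$ be $(-1)^{k\cdot x}$ on $\F_2^n$ and $e^{2\pi\mathrm ikx/N}$ on $\Z_N$. The following standard calculation is in Appendix~\ref{app:fourier}.

\begin{lemma}\label{lem:fourier}
One query to a random instance of $\Shift(G,p)$, followed by a Fourier transform, gives a label $k\in G$ and a qubit. On average over the instance, $k$ is uniform, and given $k$ the qubit is in the state $\sigma(\rho\chi_k(s))$.
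\end{lemma}

For $G=\F_2^n$, measuring this qubit in the Hadamard basis gives one LPN sample at rate $p$. Samples from the same instance are dependent, so we split the instance.

Let $r=\lceil\log m\rceil$, and write $s=(s',s'')$ with $s''\in\F_2^r$. We guess $s''$, correctly with probability $2^{-r}\ge1/(2m)$. For $w\in\F_2^r$, set
\[
f_w(x)=f(x,w+s''),\qquad g_w(x)=g(x,w).
\]
These pairs use disjoint sets of sites. So they are independent instances of $\Shift(\F_2^{n-r},p)$ with the same shift $s'$. From each of $m$ of them we take one sample $(k',b)$. We then choose $k''\in\F_2^r$ uniformly and output $((k',k''),\,b+k''\cdot s'')$. The results are exactly $m$ independent LPN samples for $s$, and we pass them to the LPN algorithm. This proves (ii). \qed

\section{Discussion}\label{sec:discussion}

\subsection{Smaller Noise Rates}

Corollary~\ref{cor:lattice} shows that even $p=n^{-100}$ forces the exponent $n/\log n$. A routine adaptation of Kuperberg's sieve~\cite{Kup05}, with fewer rounds, shows that this fails below inverse polynomial rates. The proof is in Appendix~\ref{app:low}.

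\begin{proposition}\label{prop:low}
For $0<p\le1/4$, the problem $\Shift(\Z_{2^n},p)$ can be solved with probability $1-o(1)$ in quantum time $2^{O(\sqrt n+n/\log(1/p))}$.
\end{proposition}

\subsection{Limitations of the Reductions}

The lower bound for cyclic shifts rests on a hardness assumption, and some assumption is needed at present. At constant noise, $s$ can be found from $O(n)$ measured samples by a search problem in NP~\cite{Sha26}. An unconditional superpolynomial lower bound would therefore prove $\mathrm{NP}\not\subseteq\mathrm{BQP}$.

Our reductions lose a polynomial in the running time, so they do not determine the constant in the exponent. They also do not match Proposition~\ref{prop:low} when $p=n^{-\omega(1)}$. Theorem~\ref{thm:lwe} still applies there, but its modulus is superpolynomial, and lattice reduction solves such LWE instances in time $2^{o(d)}$. The right exponent in that range remains open.

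\section{Conclusion}

We showed that any quantum algorithm for the noisy hidden shift problem can be run, with polynomial overhead, on a family of vectors with the right inner products. LWE samples and LPN samples both provide such families. If lattice problems are exponentially hard, the time $2^{O(n/\log n)}$ for cyclic shifts is thus optimal up to the constant in the exponent, from inverse polynomial noise up to any constant rate below $1/2$. For XOR shifts, the problem is equivalent to LPN at every noise rate.

\begin{thebibliography}{YBKGC15}
\small

\bibitem[ACPS09]{ACPS09}
B.~Applebaum, D.~Cash, C.~Peikert and A.~Sahai. Fast cryptographic primitives and circular-secure encryption based on hard learning problems. In \emph{CRYPTO}, 2009.

\bibitem[AHIK13]{AHIK13}
A.~Andoni, H.~Hassanieh, P.~Indyk and D.~Katabi. Shift finding in sub-linear time. In \emph{SODA}, 2013.

\bibitem[AHU19]{AHU19}
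A.~Ambainis, M.~Hamburg and D.~Unruh. Quantum security proofs using semi-classical oracles. In \emph{CRYPTO}, 2019.

\bibitem[BBBV97]{BBBV97}
C.~Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM Journal on Computing}, 26(5), 1997.

\bibitem[BHNZ25]{BHNZ25}
J.~Bostanci, J.~Haferkamp, C.~Nirkhe and M.~Zhandry. Separating QMA from QCMA with a classical oracle. arXiv:2511.09551.

\bibitem[BKSW18]{BKSW18}
Z.~Brakerski, E.~Kirshanova, D.~Stehl\'e and W.~Wen. Learning with errors and extrapolated dihedral cosets. In \emph{PKC}, 2018.

\bibitem[BKW03]{BKW03}
A.~Blum, A.~Kalai and H.~Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{Journal of the ACM}, 50(4), 2003.

\bibitem[BLPRS13]{BLPRS13}
Z.~Brakerski, A.~Langlois, C.~Peikert, O.~Regev and D.~Stehl\'e. Classical hardness of learning with errors. In \emph{STOC}, 2013.

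\bibitem[Cha02]{Cha02}
M.~Charikar. Similarity estimation techniques from rounding algorithms. In \emph{STOC}, 2002.

\bibitem[DFMS19]{DFMS19}
J.~Don, S.~Fehr, C.~Majenz and C.~Schaffner. Security of the Fiat--Shamir transformation in the quantum random-oracle model. In \emph{CRYPTO}, 2019.

\bibitem[Fer26]{Fer26}
R.~Fernandez. Beyond LWE: Post-quantum assumptions under a counterfactual break of the dihedral coset problem. arXiv:2610.36731.

\bibitem[GHH26]{GHH26}
Y.~Gao, X.~Han and H.~Hu. Provable subexponential algorithms for NIST third-round lattice families. arXiv:2610.11254.

\bibitem[Hha26]{Hha26}
M.~Hhan. Finding a shortest vector and more in $2^{n/2+o(n)}$ time using $q$-ary coset difference tree. arXiv:2609.02764.

\bibitem[Kup05]{Kup05}
G.~Kuperberg. A subexponential-time quantum algorithm for the dihedral hidden subgroup problem. \emph{SIAM Journal on Computing}, 35(1), 2005.

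\bibitem[LV26]{LV26}
H.~Lin and P.~N.~Vasudevan. Provably subexponential algorithms for bounded-error LWE with few samples. arXiv:2610.13043.

\bibitem[Lyu05]{Lyu05}
V.~Lyubashevsky. The parity problem in the presence of noise, decoding random linear codes, and the subset sum problem. In \emph{RANDOM}, 2005.

\bibitem[Mon17]{Mon17}
A.~Montanaro. Quantum pattern matching fast on average. \emph{Algorithmica}, 77(1), 2017.

\bibitem[MSS21]{MSS21}
A.~May, L.~Schlieper and J.~Schwinger. Noisy Simon period finding. In \emph{CT-RSA}, 2021.

\bibitem[Reg04]{Reg04}
O.~Regev. Quantum computation and lattice problems. \emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem[Reg09]{Reg09}
O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{Journal of the ACM}, 56(6), 2009.

\bibitem[Sha26]{Sha26}
Z.-X.~Shang. Provably superpolynomial quantum speedup for noisy hidden shift via partial trace Pauli filtering. arXiv:2612.49354.

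\bibitem[YBKGC15]{YBKGC15}
F.~X.~Yu, A.~Bhaskara, S.~Kumar, Y.~Gong and S.-F.~Chang. On binary embedding using circulant matrices. arXiv:1511.06480.

\bibitem[Zha12a]{Zha12a}
M.~Zhandry. How to construct quantum random functions. In \emph{FOCS}, 2012.

\bibitem[Zha12b]{Zha12b}
M.~Zhandry. Secure identity-based encryption in the quantum random oracle model. In \emph{CRYPTO}, 2012.

\bibitem[Zha19]{Zha19}
M.~Zhandry. How to record quantum queries, and applications to quantum indifferentiability. In \emph{CRYPTO}, 2019.

\end{thebibliography}

\appendix
\section{Proofs of the Technical Statements}

\subsection{Proof of Lemma~\ref{lem:ideal}}\label{app:ideal}

Fix a site $y$, with positions $z$ and $\bar z$. Let $\mu$ be the law of their values $(F_z,F_{\bar z})$ on $\{-1,1\}^2$. In the four-dimensional space $L^2(\mu)$, the functions $1,F_z,F_{\bar z}$ are unit vectors. The first is orthogonal to the other two, which have inner product $\rho$. The vectors $\Omega,u_z,u_{\bar z}$ of $\cF(H_y)$ have the same Gram matrix. Since $\cF(H_y)$ is infinite dimensional, there is an isometry $J_y:L^2(\mu)\to\cF(H_y)$ with
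\[
J_y1=\Omega,\qquad J_yF_z=u_z,\qquad J_yF_{\bar z}=u_{\bar z}.
\]
Define $V_z$ on $\cF(H_y)$ by $V_zJ_y\xi=J_y(F_z\xi)$ on the range of $J_y$, and by the identity on its orthogonal complement. Define $V_{\bar z}$ in the same way. These operators are unitary, and we extend them by the identity on the other factors. As $F_z^2=1$, the operator $V_z$ exchanges $\Omega$ and $u_z$. Hence $V_z\Pi_z=W(u_z)\Pi_z$.

The values at different sites are independent. So $\bigotimes_yL^2(\mu)$ is the $L^2$ space of a random instance $(f,g)$, and $\bigotimes_yJ_y$ maps the constant function $1$ to $\Omega$. In a run with $\widehat V$, the memory stays in the range of this isometry. We may thus view the joint state as a function from instances to states of $\cA$. This function is constant at the start, and $\widehat V$ applies the true query for $(f,g)$ to its value at $(f,g)$. At the end, its value at $(f,g)$ is the final state of $\cA$ on that instance. The probability of each output is therefore its average over the instances. \qed

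\subsection{Proof of Lemma~\ref{lem:lip}}\label{app:lip}

Let $U$ be a rotation in a plane containing $u$ and $u'$ with $Uu=u'$. Then $\norm{U-I}=\norm{u-u'}$. By telescoping, $\norm{U^{\otimes\ell}-I}\le\ell\norm{u-u'}$, and the same holds for $U^*$. Let $\psi$ be a unit vector with fewer than $Q$ particles. Then $W(u)\psi$ has at most $Q$ particles, and~\eqref{eq:cov} gives
\[
\norm{W(u')\psi-W(u)\psi}\le\norm{(\Gamma(U)^*-I)\psi}+\norm{(\Gamma(U)-I)W(u)\psi}\le2Q\norm{u-u'}.
\]
This is the claimed bound. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

Put $B=4d$, and note that $d\le n$. A fixed nonzero vector is orthogonal to the first $2d$ sample vectors with probability $q^{-2d}$. So these vectors span $\Z_q^d$, except with probability $q^{-d}$. Choose $d$ independent ones as the rows of a matrix $A$. The corresponding samples read $\mathbf b_0=A\mathbf w+\mathbf v$, where $\mathbf v=(v_0,\dots,v_{d-1})$ is an integer vector with $|v_j|\le B$. We map each of the last $5n$ samples $(\mathbf a,b)$, with error $e$, to
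\[
\mathbf a'=-(A^{T})^{-1}\mathbf a,\qquad b'=b+\iprod{\mathbf a',\mathbf b_0}=\iprod{\mathbf a',\mathbf v}+e\pmod q.
\]
The vectors $\mathbf a'$ are independent and uniform. We represent their entries, and $b'$, in $\{0,\dots,q-1\}$.

Let $t=\sum_{j<d}v_jq^j$. Then $|t|\le2Bq^{d-1}<N/2$, so the integer $t$ is determined by its residue modulo $N$. Since $B<q/2$, its balanced base-$q$ digits are the $v_j$. Finally $\mathbf w=A^{-1}(\mathbf b_0-\mathbf v)$. This proves (c).

For each sample, draw $\xi$ uniformly from $[0,1)$, and set
\[
\theta=\sum_{j<d}a'_jq^{-j-1}+\xi q^{-d},\qquad k=\lfloor N\theta\rfloor,\qquad h=\lfloor Nb'/q\rfloor.
\]
The numbers $k$ and $h$ are the entries of $\mathbf k$ and $\mathbf h$. Only $\lfloor N\xi\rfloor$ is needed to compute $k$. Since $\theta$ is uniform on $[0,1)$, the vector $\mathbf k$ is uniform on $\Z_N^{5n}$.

For $j<d$, we have $q^j\theta\equiv a'_j/q+r_j\pmod1$ with $0\le r_j<1/q$. Therefore
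\[
\frac{h-kt}N\equiv\Big(\frac hN-\frac{b'}q\Big)+\frac eq-\sum_{j<d}v_jr_j+t\Big(\theta-\frac kN\Big)\pmod1.
\]
As $N\ge q^d$, the right side has absolute value at most
\[
\frac{1+B+dB+2B}{q}\le\frac{20d^2}q\le\frac p{40n}.
\]
This proves (a).

For (b), fix $x\ne0$. The entries of $x\mathbf k$ are independent and uniform on a subgroup of $\Z_N$ of some order $\nu\ge2$. This subgroup has $2\lceil\nu/4\rceil-1\le(\nu+1)/2\le3\nu/4$ elements at distance less than $N/4$ from $0$. By a union bound over $x$, property (b) fails with probability at most $2^n(3/4)^{5n}\le2^{-n}$. \qed

\subsection{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

Let $X$ be the $K\times2|G|$ matrix with columns $u_z$. Since $K\ge2|G|$, it has a polar decomposition $X=O\Sigma^{1/2}$, where $O$ is real and has orthonormal columns. The columns of $X'=O\Sigma_0^{1/2}$ have Gram matrix $\Sigma_0$, so they form an exact system.

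We have $\Sigma\preceq\Sigma_0+\gamma^2I\preceq(\Sigma_0^{1/2}+\gamma I)^2$. The square root is operator monotone, so $\Sigma^{1/2}\preceq\Sigma_0^{1/2}+\gamma I$. The same holds with $\Sigma$ and $\Sigma_0$ exchanged. Hence $\norm{X-X'}\le\gamma$, and each column moves by at most $\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem:fourier}}\label{app:fourier}

One query prepares $(2|G|)^{-1/2}\sum_x\big(f(x)\ket{0,x}+g(x)\ket{1,x}\big)$. Averaged over the instance, its density matrix is
\[
\frac1{2|G|}\Big(I+\rho\ket1\bra0\otimes S+\rho\ket0\bra1\otimes S^*\Big),\qquad S=\sum_x\ket x\bra{x+s}.
\]
The Fourier transform $\ket x\mapsto|G|^{-1/2}\sum_k\overline{\chi_k(x)}\ket k$ turns $S$ into $\sum_k\chi_k(s)\ket k\bra k$. The state becomes $|G|^{-1}\sum_k\sigma(\rho\chi_k(s))\otimes\ket k\bra k$, and we measure $k$. \qed

\subsection{Proof of Proposition~\ref{prop:low}}\label{app:low}

We first show how to test a candidate $t$. For $t\ne s$, the fraction of $x$ with $g(x)=f(x+t)$ has mean $1/2$. For $t=s$, its mean is at least $3/4$. Each bit of $f$ or $\eta$ affects at most two of the comparisons. By McDiarmid's inequality, all $2^n$ fractions are within $0.05$ of their means with probability $1-o(1)$. In that case, comparing $n^2$ random positions tests a candidate with error $e^{-\Omega(n^2)}$.

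Take $n\ge4$, and let
\[
a=\min\{\lfloor\log(1/p)\rfloor,\lfloor\sqrt n\rfloor\},\qquad b=\lceil n/a\rceil,\qquad r=3a+b+\lceil2\log n\rceil.
\]
It is enough to achieve time $2^{O(r)}$. If $r\ge n$, we test every shift. Otherwise we try all values of $s\bmod2^r$, extend each to a candidate one bit at a time, and test the candidates.

To find the next bit, suppose $s=s_0+2^js'$, where $s_0=s\bmod2^j$ is known and $r\le j<n$. For $0\le w<2^r$, the functions $x\mapsto f(w+s_0+2^jx)$ and $x\mapsto g(w+2^jx)$ form independent instances on $\Z_{2^{n-j}}$ with shift $s'$. Lemma~\ref{lem:fourier} gives $2^r$ independent qubits $\sigma(\rho\chi_k(s'))$ with uniform labels $k$.

Measuring the parity of two qubits $\sigma(\zeta)$ and $\sigma(\zeta')$ gives the outcome ``odd'' with probability $1/2$. In that case it leaves one qubit $\sigma(\zeta\overline{\zeta'})$, whose label is the difference of the two labels. We use this to clear the lowest $n-j-1$ bits of the labels in at most $a$ rounds. Each round pairs up labels that agree on the next block of at most $b$ bits, and keeps the odd outcomes. The pairing ignores the higher bits, so these stay independent and uniform.

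A round that starts with $\ell\ge4\cdot2^b$ qubits forms at least $3\ell/8$ pairs. It keeps at least $\ell/8$ qubits, except with probability $e^{-\Omega(\ell)}$. Since $2^r\ge8^a2^bn^2$, at least $n^2$ qubits remain at the end, except with probability $e^{-\Omega(n^2)}$. Each of them independently has the label $2^{n-j-1}$ with probability $1/2$. Such a qubit is in the state $\sigma(\lambda(-1)^{s'})$, where
\[
\lambda\ge\rho^{2^a}\ge(1-2p)^{1/p}\ge1/16.
\]
We measure these qubits in the Hadamard basis. A majority vote gives $s'\bmod2$ with error $e^{-\Omega(n^2)}$. By a union bound over $j$, the correct value of $s\bmod2^r$ extends to $s$ with probability $1-o(1)$. The total time is $2^{O(r)}$. \qed

\end{document}
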